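\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\R^d}
\newcommand{\EXP}{\mathbb{E}}
\newcommand{\PROB}{\mathbb{P}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\lambdamax}{\lambda_{\max}}
\newcommand{\wh}{\widehat}
\newcommand{\inr}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{An elementary proof of sub-Gaussian estimation\\
of the mean of a random vector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the mean of a random vector with finite
covariance can be estimated with sub-Gaussian accuracy. The only
probabilistic tools are Markov's inequality and the union bound.
\end{abstract}

\section{Introduction}

Let $X_1,\ldots,X_n$ be independent copies of a random vector $X$ in
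$\Rd$ with mean $\mu$ and covariance matrix $\Sigma$, and let
$\lambdamax$ be the largest eigenvalue of $\Sigma$. Given
$\delta\in(0,1)$, the task is to compute from the sample a point whose
Euclidean distance to $\mu$ is small with probability at least
$1-\delta$. Neither $\Sigma$ nor any bound on it is known.

For heavy-tailed $X$ the error of the sample mean may grow like a power
of $1/\delta$. Other estimators are known to do as well, up to a constant
factor, as the sample mean does for Gaussian data. In dimension one this
is proved by a count of subsets, while in higher dimensions the usual
proofs rest on the theory of empirical processes. The purpose of this
note is to show that a count of subsets suffices in every dimension.
We first recall the scalar argument, which serves as our model.

\subsection{The mean of a real random variable}

The \emph{median-of-means} estimator goes back to Nemirovsky and Yudin
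\cite{NeYu83}, Jerrum, Valiant, and Vazirani \cite{JeVaVa86}, and Alon,
Matias, and Szegedy \cite{AlMaSz99}. For an odd number $b\le n$, put
$m=\lfloor n/b\rfloor$ and form the block means
\begin{equation}
\label{eq:blocks}
  Y_j=\frac1m\sum_{i=(j-1)m+1}^{jm}X_i~,\qquad j\in[b]=\{1,\ldots,b\}~.
\end{equation}
The estimate is the median of $Y_1,\ldots,Y_b$. If $X$ has variance
$\sigma^2$, then each $Y_j$ misses $\mu$ by more than $2e\sigma/\sqrt m$
with probability at most $(2e)^{-2}$. The median misses by that much only
if a majority of the blocks do, and there are fewer than $2^b$
majorities. The probability of this is therefore at most
$2^b(2e)^{-b}=e^{-b}$. Taking $b$ of order $\log(1/\delta)$ gives an error
of order $\sigma\sqrt{\log(1/\delta)/n}$. For sharper constants and for
lower bounds, see Catoni \cite{Cat12} and Devroye, Lerasle, Lugosi, and
Oliveira \cite{DeLeLuOl16}.

\subsection{The mean of a random vector}

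For Gaussian vectors, the error of the sample mean at confidence
$1-\delta$ is at most
$\sqrt{\Tr(\Sigma)/n}+\sqrt{2\lambdamax\log(1/\delta)/n}$. Minsker
\cite{Min15} showed that, whenever $\Sigma$ exists, the geometric median
of the block means has error of order
$\sqrt{\Tr(\Sigma)\log(1/\delta)/n}$. Joly, Lugosi, and Oliveira
\cite[Theorem 1]{JoLuOl17} came close to the Gaussian rate. They proved
that there are a universal constant $C$ and an estimator
$\wh\mu_n^{(\delta)}$ such that, if
\begin{equation}
\label{eq:hyp}
  \EXP\inr{X-\mu,v}^4\le K\inr{v,\Sigma v}^2\ \text{ for all unit } v
  \quad\text{and}\quad
  n\ge CK(\log d)\bigl(d+\log(1/\delta)\bigr)~,
\end{equation}
then, with probability at least $1-\delta$,
\begin{equation}
\label{eq:jlo}
  \|\wh\mu_n^{(\delta)}-\mu\|\le C\left(\sqrt{\frac{\Tr(\Sigma)}{n}}
  +\sqrt{\frac{\lambdamax\log(\delta^{-1}\log d)}{n}}\right)~.
\end{equation}
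Their proof combines nets of the sphere with an iterated empirical
eigendecomposition.

Lugosi and Mendelson \cite{LuMe19} removed both the fourth moment and the
dependence on $d$. They used the dual Sudakov inequality, symmetrization,
the contraction principle, and the bounded differences inequality. The
simplest earlier proof that we know is that of Lerasle, Szab\'o, Mathieu,
and Lecu\'e \cite{LeSzMaLe19}; see also Depersin and Lecu\'e
\cite[Lemma 1]{DeLe19}. It avoids Sudakov's inequality by smoothing an
indicator function, but still needs the other three theorems. Catoni and
Giulini \cite{CaGi17} found a PAC-Bayesian proof with much better
constants. Their basic estimator is tuned with known bounds on uncentered
second moments, so that centering and adaptation require further steps.

We prove the result in the strong form due to Lugosi and Mendelson.

\begin{theorem}
\label{thm:main}
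Let $\delta\in(0,1)$ and $n\ge4\lceil\log(1/\delta)\rceil$. There is an
estimator $\wh\mu_n^{(\delta)}$, depending only on $\delta$ and the sample,
such that for every distribution on $\Rd$ with mean $\mu$ and covariance
matrix $\Sigma$, with probability at least $1-\delta$,
\[
  \|\wh\mu_n^{(\delta)}-\mu\|
  \le384\sqrt{\frac{\Tr(\Sigma)+\lambdamax\log(1/\delta)}{n}}~.
\]
\end{theorem}

The theorem implies that \eqref{eq:jlo} holds under \eqref{eq:hyp}, as we
check at the end of Section \ref{sec:end}. Its proof is complete as
written and uses none of the results quoted above.

The estimator, recalled in Section \ref{sec:estimator}, is a standard
one. It fails only if, in some direction, a majority of the block means
lie far from $\mu$. The whole difficulty is that this direction depends on
the data. In Section \ref{sec:subset} we replace it by the sum of a few
centered block means, selected as a maximal subset with small sum. That sum
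is independent of the remaining blocks, so in Section \ref{sec:end} we can
count subsets as in the scalar case.

The selection step is adapted from Novikoff's proof of the perceptron
mistake bound \cite{Nov62}. The union bound over the selected subsets is
the sample compression argument of Littlestone and Warmuth \cite{LiWa86}.
These two ideas have been combined before to obtain margin bounds in
classification, for example by Graepel, Herbrich, and Williamson
\cite{GrHeWi00}. Our contribution is to apply them to block means, with a
selection rule that needs no bound on the lengths of the vectors. We are
not aware of an earlier proof of Theorem \ref{thm:main} along these lines.

As in \cite{JoLuOl17}, we make no claim of computational efficiency.
Polynomial-time estimators with the same rate were given by Hopkins
\cite{Hop20} and Cherapanamjeri, Flammarion, and Bartlett \cite{ChFlBa19}.

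\section{An estimator based on directional medians}
\label{sec:estimator}

The estimator and the argument of this section are known; see Lugosi and
Mendelson \cite{LuMe19b} and Minsker \cite{Min18} for versions in general
norms. Put
\[
  \ell=\lceil\log(1/\delta)\rceil~,\qquad b=4\ell-1~,
\]
and define $Y_1,\ldots,Y_b$ by \eqref{eq:blocks}. Let $M(v)$ be the median,
that is, the $2\ell$-th largest, of the numbers
$\inr{v,Y_1},\ldots,\inr{v,Y_b}$. We take $\wh\mu_n^{(\delta)}$ to be a
minimizer\footnote{The function $D$ is finite and convex, and
$D(x)\ge\|x\|-\max_j\|Y_j\|$, so minimizers exist. For a measurable choice
take the one of least norm. It is the limit, as $t\downarrow0$, of the
unique minimizer of $D(x)+t\|x\|^2$, which is continuous in the data.} over
$x\in\Rd$ of
\[
  D(x)=\sup_{\|v\|=1}\bigl|M(v)-\inr{v,x}\bigr|~.
\]
By the triangle inequality,
\[
  \|\wh\mu_n^{(\delta)}-\mu\|
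  =\sup_{\|v\|=1}\inr{v,\wh\mu_n^{(\delta)}-\mu}
  \le D(\wh\mu_n^{(\delta)})+D(\mu)\le2D(\mu)~.
\]
Since $M(-v)=-M(v)$, the inequality $D(\mu)>r$ means that
$M(v)-\inr{v,\mu}>r$ for some unit vector $v$. This gives the following.

\begin{proposition}
\label{prop:estimator}
If $\|\wh\mu_n^{(\delta)}-\mu\|>2r$, then there is a unit vector $v$ such
that $\inr{v,Y_j-\mu}>r$ for at least $2\ell$ indices $j\in[b]$.
\end{proposition}

\section{A maximal subset with small sum}
\label{sec:subset}

This section is deterministic. Let $Z_1,\ldots,Z_b\in\Rd$ and write
$S_I=\sum_{i\in I}Z_i$ for $I\subset[b]$. Suppose that $v$ is a unit
vector and that $\inr{v,Z_j}>1$ for all $j$ in a set $J$ of size $2\ell$.
Choose a largest subset $I\subset J$ with
\begin{equation}
\label{eq:small}
  \|S_I\|^2\le\ell\,|I|~.
\end{equation}
There is one, because the empty set satisfies \eqref{eq:small}. Since
$|I|\le\inr{v,S_I}\le\|S_I\|$, we get $\|S_I\|^2\le\ell\|S_I\|$ and hence
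\[
  |I|\le\|S_I\|\le\ell~.
\]
Thus $L=J\setminus I$ has at least $\ell$ elements. By maximality, every
$j\in L$ satisfies
\[
  \|S_I+Z_j\|^2>\ell\,(|I|+1)\ge\|S_I\|^2+\ell~.
\]
Expanding the square, we arrive at a conclusion in which $v$ no longer
appears.

\begin{proposition}
\label{prop:subset}
If some unit vector $v$ satisfies $\inr{v,Z_j}>1$ for at least $2\ell$
indices $j$, then there are disjoint sets $I,L\subset[b]$ with $|L|\ge\ell$
such that
\begin{equation}
\label{eq:witness}
  \|S_I\|\le\ell\qquad\text{and}\qquad
  2\inr{S_I,Z_j}+\|Z_j\|^2>\ell\quad\text{for all } j\in L~.
\end{equation}
\end{proposition}

\section{Completing the proof}
\label{sec:end}

If $\Sigma=0$, then all observations equal $\mu$ almost surely, and so
does the estimator. Otherwise put
\[
  r=64\sqrt{\frac{\Tr(\Sigma)+8\ell\lambdamax}{n}}~,\qquad
  Z_j=\frac{Y_j-\mu}{r}~.
\]
The $Z_j$ are independent and centered, with covariance matrix
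$\Sigma/(mr^2)$, and $m\ge n/(2b)\ge n/(8\ell)$. For any fixed $s\in\Rd$
with $\|s\|\le\ell$, Markov's inequality gives
\begin{align*}
  \PROB\bigl\{2\inr{s,Z_j}+\|Z_j\|^2>\ell\bigr\}
  &\le\PROB\bigl\{\inr{s,Z_j}^2>\ell^2/16\bigr\}
     +\PROB\bigl\{\|Z_j\|^2>\ell/2\bigr\}\\
  &\le\frac{16\lambdamax}{mr^2}+\frac{2\Tr(\Sigma)}{\ell mr^2}
  \le\frac{16\,(8\ell\lambdamax+\Tr(\Sigma))}{nr^2}=\frac1{256}~.
\end{align*}
Fix disjoint sets $I,L\subset[b]$ with $|L|\ge\ell$. The vectors $S_I$ and
$Z_j$, $j\in L$, are independent. Conditioning on $S_I$, we see that
\eqref{eq:witness} has probability at most $256^{-\ell}$. There are at most
$3^b\le81^\ell$ such pairs $(I,L)$. By Propositions \ref{prop:estimator}
and \ref{prop:subset} and the union bound,
\[
  \PROB\bigl\{\|\wh\mu_n^{(\delta)}-\mu\|>2r\bigr\}
  \le\left(\frac{81}{256}\right)^{\ell}\le e^{-\ell}\le\delta~.
\]
Finally, $\ell\le1+\log(1/\delta)$ and $\lambdamax\le\Tr(\Sigma)$, so
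$\Tr(\Sigma)+8\ell\lambdamax\le9\,(\Tr(\Sigma)+\lambdamax\log(1/\delta))$.
Theorem \ref{thm:main} follows. \hfill$\square$

\medskip

It remains to recover the theorem of Joly, Lugosi, and Oliveira, which we
do with $C=544$. The bound \eqref{eq:jlo} presupposes $d\ge2$, and we read
$\log(\delta^{-1}\log d)$ as its positive part (this matters only if $d=2$
and $\delta>\log2$). For $n<4\ell$, define the estimator to be $X_1$. If
$\Sigma=0$, the error is then zero for every $n$. If $\Sigma\ne0$, Jensen's
inequality forces $K\ge1$, so \eqref{eq:hyp} gives
$n\ge544(\log2)(2+\log(1/\delta))\ge4\ell$ and Theorem \ref{thm:main}
applies. Since $\log\log d\ge-1$,
\[
  \Tr(\Sigma)+\lambdamax\log(1/\delta)
  \le2\Tr(\Sigma)+\lambdamax\log(\delta^{-1}\log d)~,
\]
and \eqref{eq:jlo} follows because $384\sqrt2<544$.

\end{document}
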